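\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Separation between Oblivious and Adaptive\\ Adversaries for Incremental Maximal Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bernstein, Bhattacharya, Fischer, Kiss and Saranurak (SODA 2026) showed that an adaptive adversary makes it hard to maintain a maximal independent set under edge insertions. Under the Boolean Matrix Multiplication hypotheses, the total update time must be $n^{\omega-o(1)}$, and combinatorial algorithms must spend $n^{1-o(1)}$ amortized time per insertion.

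We give a simpler proof of both bounds. Our adversary has two rules and no memory: it looks at the current independent set and joins two of its vertices. The analysis is one paragraph long and needs none of the marking, synchronization or invariants of the original. The reduction outputs the Boolean product itself, so the equivalence between matrix multiplication and triangle detection is not needed either.
\end{abstract}

\section{Introduction}
The guarantees of a randomized dynamic algorithm depend on how its updates are chosen. An \emph{oblivious} adversary commits to all updates in advance, whereas an \emph{adaptive} adversary sees each output before choosing the next update. We call an algorithm \emph{robust} if its guarantees hold against the second kind.

The two models are far apart for the \emph{maximal independent set} (MIS) problem. Polylogarithmic update time is possible against an oblivious adversary~\cite{BDH+19,CZ19}. Known robust algorithms take $O(n)$ amortized time on $n$-vertex graphs, with polynomial improvements only for sufficiently sparse graphs~\cite{AOSS18,GK21,CFZ26}.

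\paragraph{Previous Separations.}
Early separations between the two models concerned specially constructed problems~\cite{BKM+22} or inputs behind an oracle~\cite{BEF+23}. For MIS, Du and Zhang~\cite{DZ18} gave a conditional lower bound for the restricted class of algorithms that force a certain vertex to stay in the solution. Bernstein, Bhattacharya, Fischer, Kiss and Saranurak~\cite{BBF+26} obtained the first separation for a natural problem with explicit input. Their main theorem applies to MIS even on \emph{incremental} graphs, in which edges are only inserted. We know of no other proof of it.\footnote{They also prove a lower bound for decremental maximal clique, conditional on the 3SUM or APSP hypothesis. A recent preprint refutes both of these hypotheses~\cite{AV26}. The present paper concerns the MIS theorem, which relies on neither.}

\subsection{Our Result: A Simpler Proof of the Separation}
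We prove their theorem in full. The hypotheses are stated in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite{BBF+26}}]\label{thm:main}
Let $\mathcal A$ be a robust algorithm for incremental MIS on $n$-vertex graphs.
\begin{enumerate}
\item Under the BMM hypothesis, $\mathcal A$ has total update time $\Omega(n^{\omega-o(1)})$, and hence amortized update time $\Omega(n^{\omega-2-o(1)})$.
\item Under the Combinatorial BMM hypothesis, if $\mathcal A$ is combinatorial, then it has amortized update time $\Omega(n^{1-o(1)})$.
\end{enumerate}
\end{theorem}

\paragraph{The Original Proof.}
Triangles in a graph are independent triples in its complement. If an MIS of the complement has only two vertices, then this pair lies in no triangle, and the adversary can safely join it. The difficulty is that the MIS may shrink to a single vertex, which leaves nothing to join.

Bernstein et al.\ therefore use two copies of the complement. They mirror insertions to keep the copies identical, mark the exhausted vertices, and maintain a biclique between the marked vertices of the two copies. This ensures that in one of the copies the MIS contains no marked vertex. Correctness rests on three invariants, which are verified by a case analysis. The reduction decides whether a triangle exists, and a further reduction~\cite{VW18} is needed to get from there to Boolean products.\footnote{That step turns time $O(n^{3-\epsilon})$ into time $O(n^{3-\epsilon/3})$, a loss inherent in black-box reductions~\cite{SVX26}. It suffices for part~2 of the theorem. For part~1, the MIS reduction in the arXiv version of~\cite{BBF+26} has to be extended to continue past the first triangle, as their clique reduction does.}

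\paragraph{What Is New.}
We keep three ideas from~\cite{BBF+26}: using two copies of a complement graph, joining a pair that cannot be extended, and (from their clique reduction) discarding the pair $x,z$ once a triangle $x,y,z$ has been seen.

Our observation is that the two copies need no coordination. We let them evolve separately. When the MIS consists of one vertex from each, we join these two like any other pair. We never keep track of exhausted vertices, and never need the MIS to avoid them. In place of the invariants, we fix an independent triple and look at \emph{the first time the MIS meets its copy in a proper subset of the triple}. Maximality is used once, at that moment, and shows that the corresponding entry of the product has already been found. Both parts of Theorem~\ref{thm:main} follow with no external result.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, Section~\ref{sec:reduction} contains the entire proof, and Section~\ref{sec:open} discusses what remains open.

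\section{Preliminaries}\label{sec:prelim}
Graphs are simple and undirected, and an edge is a set of two vertices. A vertex set $K$ is \emph{independent} if it contains no edge. It is an \emph{MIS} if, in addition, every vertex outside $K$ has a neighbor in $K$.

An incremental MIS algorithm starts from the edgeless graph on $n$ vertices and explicitly maintains an MIS as edges are inserted. Its \emph{total update time} $T(n)$ bounds the time spent on any insertion sequence. The longest sequences have $\binom n2$ insertions. Thus $T(n)=\Omega(n^2)$, and amortized update time $t(n)$ gives $T(n)=O(n^2\,t(n))$.

\paragraph{Fine-Grained Complexity Hypotheses.}
In \emph{Boolean Matrix Multiplication} (BMM) we are given $P,Q\in\{0,1\}^{n\times n}$ and must compute all entries $(PQ)[x,z]=\bigvee_y \bigl(P[x,y]\wedge Q[y,z]\bigr)$. Let $\omega$ denote the exponent of matrix multiplication. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication. Both hypotheses cover randomized algorithms.

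\begin{hypothesis}[Combinatorial BMM]
Solving BMM combinatorially takes $\Omega(n^{3-o(1)})$ time.
\end{hypothesis}

\begin{hypothesis}[BMM]
Solving BMM by any method takes $\Omega(n^{\omega-o(1)})$ time.
\end{hypothesis}

\section{Hardness Reduction}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
If a robust incremental MIS algorithm $\mathcal A$ has total update time $T(\cdot)$, then the Boolean product of two $n\times n$ matrices $P,Q$ can be computed in time $O(T(6n))$.
\end{lemma}

\begin{proof}
Index $P$ by $X\times Y$ and $Q$ by $Y\times Z$, where $X,Y,Z$ are disjoint sets of size $n$. Form a graph by making each of $X,Y,Z$ a clique, adding the edge $\{x,y\}$ whenever $P[x,y]=0$, and adding the edge $\{y,z\}$ whenever $Q[y,z]=0$. Its independent sets have at most three vertices. Those with exactly three are the \emph{witnesses}, that is, the triples $\{x,y,z\}$ with $P[x,y]=Q[y,z]=1$.

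Feed $\mathcal A$ two disjoint copies of this graph, on vertex sets $V_1$ and $V_2$. Write $K$ for the current MIS, and let $K_i=K\cap V_i$. Start with the all-zero matrix $C$. While $K_1$ and $K_2$ are both nonempty, perform the following round.
\begin{description}
\item[Rule 1.] If some $K_i$ has three vertices, then it is a witness $\{x,y,z\}$. Set $C[x,z]=1$ and insert the edge $\{x,z\}$ in copy $i$.
\item[Rule 2.] Otherwise $|K_1|,|K_2|\in\{1,2\}$, so at least one of the sets $K_1,K_2,K$ has exactly two vertices. Insert one such set as an edge.
\end{description}
When the loop ends, output $C$.

\medskip\noindent\emph{Running Time.}
Each round joins two vertices of an independent set and so adds a new edge. Hence the loop ends within $\binom{6n}{2}$ rounds. Since $|K|\le 6$, a round takes constant time outside $\mathcal A$. The total is $O(n^2+T(6n))=O(T(6n))$.

\medskip\noindent\emph{Correctness.}
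Rule~1 sets only entries that have a witness, so $C\le PQ$. For the converse, fix $i$ such that $K_i=\emptyset$ at the end, and let $W=\{x,y,z\}$ be any witness, viewed inside $V_i$. Consider the first time the loop condition is tested with
\[
K_i\subsetneq W .
\]
Such a time exists, because this holds at the last test. Pick $w\in W\setminus K_i$. By maximality, some edge $e$ joins $w$ to a vertex of $K$, and that vertex lies either in $W$ or in the other copy. Thus
\[
\emptyset\ne e\cap V_i\subsetneq W .
\]
At the start there were no edges inside $W$ or between the copies, so $e$ was inserted in an earlier round. If that round used Rule~2, then $e$ was its set $K_i$ or its set $K$. Either way we already had $K_i=e\cap V_i\subsetneq W$ in that round, contrary to our choice of the first time. So the round used Rule~1, which joins $X$ to $Z$ within one copy. Therefore $e=\{x,z\}$, and the round set $C[x,z]=1$.
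\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The reduction chooses each insertion from the current output of $\mathcal A$, so it is an adaptive adversary and inherits the success probability of $\mathcal A$. (If $\mathcal A$ can err, we abort when $|K|>6$ or $K$ is not independent. This check takes constant time per round.) The reduction is also combinatorial whenever $\mathcal A$ is.

Padding with at most five isolated vertices, which the reduction ignores, we can therefore multiply matrices of dimension $\lfloor n/6\rfloor$ in time $O(T(n))$. The hypotheses give $T(n)=\Omega(n^{\omega-o(1)})$ in part~1 and $T(n)=\Omega(n^{3-o(1)})$ in part~2. Dividing by $n^2$ yields the amortized bounds.
\end{proof}

\begin{remark}
One copy would not suffice, however the insertions were chosen. Indeed, suppose a given $n$-vertex graph has no independent set of size four. Fix a vertex $v$, list the $O(n^2)$ sets of at most three vertices that contain $v$ from largest to smallest, and always output the first independent set on the list. This set is maximal. Under insertions its position only moves forward, so the total time is $O(n^2)$. (This is a variant of the pivot idea in~\cite[Section~5]{BBF+26}.)
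\end{remark}

\section{Conclusion and Open Problems}\label{sec:open}
A single run of a robust incremental MIS algorithm on $6n$ vertices multiplies two $n\times n$ Boolean matrices. Together with the algorithms of~\cite{BDH+19,CZ19}, this gives the conditional separation between oblivious and adaptive adversaries for combinatorial algorithms, and for all algorithms if $\omega>2$.

Our proof leaves two questions of~\cite{BBF+26} unanswered. One is whether MIS exhibits such a separation when $\omega=2$. The other is whether fast matrix multiplication can give a robust algorithm with $n^{1-\Omega(1)}$ update time on dense graphs.

\end{document}
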